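\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainquestion}[maintheorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bD}{\overline{\Delta}}

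\begin{document}

\title{The structure of connected Hopf algebras without gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou showed that a connected graded Hopf algebra $H$ of characteristic zero has PBW generators over any graded Hopf subalgebra $K$ whose coproducts and commutators are triangular. We remove the grading and the restriction on the characteristic. For $H$ connected of countable dimension, we give a necessary and sufficient local condition for such generators to exist. It holds whenever $K$ is closed in the topology defined by the augmentation ideal. In particular, it is enough that $H$ and $K$ be graded as algebras, whatever their Gelfand-Kirillov dimensions. We also prove a criterion for coideal subalgebras of arbitrary connected Hopf algebras in Yetter-Drinfeld categories. The proofs use maximal chains and derivations in place of Lyndon words.
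\end{abstract}

\maketitle

\section*{Introduction}

The base field $k$ is arbitrary. We put $h=\infty$ if it has characteristic zero, and $h=p$ if it has characteristic $p>0$. The kernel of the counit on a subalgebra $E$ of a Hopf algebra is written $E_+$. Countable means finite or countably infinite.

A Hopf algebra is \emph{connected} if its coradical is $k$. In characteristic zero, Zhou, Shen and Lu \cite{ZSL} constructed PBW generators with triangular coproducts and commutators for every connected \emph{graded} Hopf algebra $H$. Li and Zhou \cite[Theorem A]{LZ} did the same over any graded Hopf subalgebra $K$. Zhou \cite[Theorem C]{Zho} extended this to graded coideal subalgebras, to all characteristics, and to braidings given by a bicharacter. These proofs follow Kharchenko's method of Lyndon words \cite{Kh}, and all need a grading that respects both the product and the coproduct.

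The grading cannot just be deleted, as $U(\mathfrak{sl}_2)$ shows. Nor does it help to take for $K$ the enveloping algebra of the primitive space, by examples of Hu and Wu \cite{HW}. On the positive side, Yu and Zhou \cite[Corollary 5.8]{YZ} proved that every Hopf subalgebra of a connected graded Hopf algebra of finite Gelfand-Kirillov (GK) dimension is an iterated Hopf Ore extension of $k$.

Our aim is to find the exact range of validity of the theorem of Li and Zhou, with no grading and no bound on the GK dimension. A linear form $\varphi$ on a Hopf algebra $E$ is an \emph{$\ve$-derivation} if it vanishes on $k+E_+^2$. It is \emph{central} if $(\varphi\otimes\id)\Delta=(\id\otimes\varphi)\Delta$.

\begin{maintheorem}\label{mainA} (Theorem \ref{ordinary} and Proposition \ref{closed})
Let $H$ be a connected Hopf algebra of countable dimension and $K$ a Hopf subalgebra. The following are equivalent.
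\begin{enumerate}
\item[(i)] Every Hopf subalgebra $E\supsetneq K$ that is finitely generated over $K$ has a nonzero central $\ve$-derivation vanishing on $K$.
\item[(ii)] There is a family $(z_\gamma)_{\gamma\in\Gamma}$ in $H_+$, indexed by a totally ordered set, with the three properties below. Here $H^{<\gamma}$ (resp. $H^{\leq\gamma}$) is the subalgebra generated by $K$ and the $z_\delta$ with $\delta<\gamma$ (resp. $\delta\leq\gamma$).
\begin{enumerate}
\item[(1)] $\Delta(z_\gamma)\in 1\otimes z_\gamma+z_\gamma\otimes1+H^{<\gamma}_+\otimes H^{<\gamma}_+$.
\item[(2)] $[z_\gamma,H^{<\gamma}]\subseteq H^{<\gamma}$, and the powers $z_\gamma^i$, $0\leq i<h$, are a left $H^{<\gamma}$-basis of $H^{\leq\gamma}$. If $h=p$, then $z_\gamma^p\in H^{<\gamma}$.
\item[(3)] For every total order on $\Gamma$, the ordered monomials in the $z_\gamma$ with exponents less than $h$ are both a left and a right $K$-basis of $H$.
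\end{enumerate}
\end{enumerate}
In characteristic zero these conditions imply $\gkdim H=\gkdim K+\#(\Gamma)$. In every characteristic they hold if $K$ is \emph{closed}, that is, if $K=\bigcap_n(K+H_+^n)$.
\end{maintheorem}

Thus the conclusion holds as soon as $H$ is connected graded \emph{as an algebra} and $K$ is a graded subalgebra. The coproduct may ignore the grading (Corollary \ref{algebra-graded}). In arbitrary dimension, (i) is equivalent to the existence of a series of extensions as in (1) and (2). Countability is needed only for the generators to span, and there it cannot be dropped (Example \ref{uncountable}).

If the intermediate algebras are allowed to be one-sided coideal subalgebras, then centrality disappears from the criterion and any braiding can be admitted. The polynomial ring in one variable is then replaced by the Nichols algebra $\B(V)$ of a simple object. The resulting \emph{Nichols series} are defined in Definitions \ref{def-Nichols} and \ref{def-series}.

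\begin{maintheorem}\label{mainB} (Theorem \ref{braided})
Let $R$ be a connected Hopf algebra in the Yetter-Drinfeld category of a Hopf algebra with bijective antipode, and let $B$ be a left coideal subalgebra in that category. There is a Nichols series from $B$ to $R$ if and only if
\[
E\neq B+E_+^2
\]
for every left coideal subalgebra $E\supsetneq B$ that is finitely generated over $B$. This is so if $B$ is closed. The factors $V_\gamma$ of the series can be taken simple, and $R$ has a filtration whose associated graded algebra is the braided tensor product $B\otimes\bigotimes_\gamma\B(V_\gamma)$. If $R$ is a countable union of finite-dimensional subobjects, this decomposition lifts to a PBW basis of $R$ over $B$.
\end{maintheorem}

For graded Hopf algebras and $B=k$, tensor decompositions of this kind go back to Gra\~na and Heckenberger \cite{GH} and to Heckenberger and Schneider \cite{HS1}, under splitting or semisimplicity hypotheses.

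We assume throughout that the coalgebra is connected. For Hopf algebras that are graded only as algebras, a class studied in \cite{BGZ,ZSL}, we have not been able to decide whether this assumption is redundant.

\begin{mainquestion}
Let $H$ be a Hopf algebra of characteristic zero and infinite GK dimension that is connected graded as an algebra. Must its coradical be $k$?
\end{mainquestion}

Here is the plan of the proofs. The model is Brodskii's theorem that a group is locally indicable exactly when it has a subnormal series with torsion-free abelian factors \cite{Br,RR}. The subalgebras that satisfy our local conditions are the closed members for a finitary closure operation, similar in spirit to Levine's algebraic closure of groups \cite{Le}. We take a maximal chain of them. At each jump $D\subset E$, maximality makes $D$ the kernel of a derivation. The main step is to show that this derivation preserves $E$ and integrates to a coaction of a Nichols algebra (Proposition \ref{jump}). The chain need not be well ordered, and the coradical filtration is too coarse to show that monomials span. We therefore choose the generators by means of an auxiliary filtration with finite-dimensional terms.

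Section 1 treats a single extension. Section 2 constructs the series and the bases and proves Theorem \ref{mainB}. Section 3 returns to ordinary Hopf algebras and proves Theorem \ref{mainA}, with its consequences and some limiting examples.

\section{Preliminaries}

We refer to \cite{HS2,Mo} for standard material. Let $\C$ be the category of left Yetter-Drinfeld modules over a Hopf algebra with bijective antipode. Its braiding is $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$. Objects and morphisms are those of $\C$, and tensor products of algebras are braided. Vector spaces are the special case in which the base Hopf algebra is $k$.

Fix a connected Hopf algebra $R$ in $\C$. For $a\in R_+$ put $\bD(a)=\Delta(a)-a\otimes1-1\otimes a$. The coradical filtration of $R$ consists of subobjects, and $\bD(a)$ can be written with tensor factors in $R_+$ of smaller coradical degree than $a$.

A \emph{coideal subalgebra} is a subalgebra $E$ of $R$ that is a subobject and satisfies $\Delta(E)\subseteq R\otimes E$. We write $D\langle X\rangle$ for the subalgebra generated by $D$ and $X$. We say that $E$ is \emph{finitely generated over $D$} if $E=D\langle X\rangle$ for a finitely generated subobject $X$. By induction on the coradical degree, one can then choose $X\subseteq E_+$ so that $k+X$ is a left coideal. If $E$ is a Hopf subalgebra, one can make $k+X$ a subcoalgebra. We always make these choices. Every subbialgebra of $R$ is a Hopf subalgebra.

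Let $E$ be a coideal subalgebra. An \emph{$\ve$-derivation} of $E$ is a morphism $\varphi:E\to V$ that vanishes on $k+E_+^2$. It defines a morphism
\[
\partial=\partial_\varphi=(\id\otimes\varphi)\Delta:E\to R\otimes V.
\]
Make $k\oplus V$ an algebra with $V^2=0$. Then $\ve+\varphi$ is an algebra map, so that in $R\otimes(k\oplus V)$ we have
\begin{equation}\label{Leibniz}
\partial(ab)=\partial(a)(b\otimes1)+(a\otimes1)\partial(b).
\end{equation}
Also
\begin{equation}\label{colinear}
(\Delta\otimes\id)\partial=(\id\otimes\partial)\Delta,\qquad \varphi=(\ve\otimes\id)\partial .
\end{equation}
Hence $\ker\partial$ is a coideal subalgebra, and it is the largest left coideal inside $\ker\varphi$. When $\partial(E)\subseteq E\otimes V$, we define $\partial^{(n)}:E\to E\otimes V^{\otimes n}$ by $\partial^{(0)}=\id$ and $\partial^{(n)}=(\partial\otimes\id)\partial^{(n-1)}$.

The quantum shuffle algebra $\Sh(V)=\bigoplus_nV^{\otimes n}$ is a graded Hopf algebra in $\C$ whose coproduct is deconcatenation. The \emph{Nichols algebra} $\B(V)=\bigoplus_n\B^n(V)$ is its subalgebra generated by $V$ \cite{Ro,HS2}. For the vector space $V=k$ one has $\B(k)=\bigoplus_{n<h}k^{\otimes n}$, which is $k[t]$ or $k[t]/(t^p)$.

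For coideal subalgebras $D\subsetneq E$, put
\[
Z(E/D)=\{\,z\in E_+\mid \Delta(z)-1\otimes z\in R\otimes D\,\}.
\]
This subobject contains $D_+$. It also contains each element of $E_+\setminus D$ of least coradical degree.

\begin{definition}\label{def-Nichols}
Let $Z=Z(E/D)$ and $V=Z/D_+$. We call $E$ a \emph{Nichols extension} of $D$, with \emph{factor} $V$, if there is a comodule algebra structure $\rho:E\to E\otimes\B(V)$ in $\C$ whose coinvariants are $D$ and which satisfies
\[
\rho(z)=z\otimes1+1\otimes\bar z,\qquad z\in Z.
\]
We write $\rho_n:E\to E\otimes\B^n(V)$ for the components of $\rho$, and put $E^{(n)}=\bigcap_{m>n}\ker\rho_m$.
\end{definition}

\begin{lemma}\label{one-step}
Let $E$ be a Nichols extension of $D$.
\begin{enumerate}
\item The map $\rho_n$ induces an isomorphism $E^{(n)}/E^{(n-1)}\cong D\otimes\B^n(V)$. For $a\in E^{(m)}$ and $b\in E^{(n)}$, one has $ab\in E^{(m+n)}$ and $\rho_{m+n}(ab)=\rho_m(a)\rho_n(b)$.
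\item $E=D\langle Z\rangle$, and $za-(z_{(-1)}\cdot a)z_{(0)}\in D$ for $z\in Z$ and $a\in D$.
\item $\rho_n=\partial_\varphi^{(n)}$ for the $\ve$-derivation $\varphi=(\ve\otimes\id)\rho_1$. In particular $\ker\partial_\varphi=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Coassociativity reads $(\rho_j\otimes\id)\rho_n=\rho_{j+n}$ in $E\otimes V^{\otimes(j+n)}$. So $\rho_n$ maps $E^{(n)}$ into $D\otimes\B^n(V)$, with kernel $E^{(n-1)}$. The statement on products holds because $\rho$ is an algebra map. It gives $\rho_n(az_1\cdots z_n)=a\otimes\bar z_1\cdots\bar z_n$ for $a\in D$ and $z_i\in Z$. This proves (1) and shows that $E^{(n)}=DZ^n+E^{(n-1)}$, whence $E=D\langle Z\rangle$.

The elements $za$ and $(z_{(-1)}\cdot a)z_{(0)}$ lie in $E^{(1)}$, and $\rho_1$ sends both to $c(\bar z\otimes a)$. This completes (2). Finally, $\rho_1$ and $\partial_\varphi$ both satisfy \eqref{Leibniz}, vanish on $D$, and send $z\in Z$ to $1\otimes\bar z$. They are equal by (2), and (3) follows by coassociativity.
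\end{proof}

The next lemma lets us recognize Nichols extensions.

\begin{lemma}\label{recognize}
Let $\varphi:E\to V$ be a nonzero $\ve$-derivation of a coideal subalgebra, with $\partial(E)\subseteq E\otimes V$. Put $D=\ker\partial$. Then
\[
\pi=\sum_{n\geq0}(\ve\otimes\id)\partial^{(n)}:E\to\Sh(V)
\]
is an algebra map. If $\varphi(Z(E/D))=V$ and $\pi(E)\subseteq\B(V)$, then $E$ is a Nichols extension of $D$ with factor $V$.
\end{lemma}

\begin{proof}
Since $\varphi(1)=0$, the map $\partial$ lowers the coradical degree. So $\rho=\sum_n\partial^{(n)}$ is well defined, and it is a coaction of $\Sh(V)$ with coinvariants $D$.

Any $\Sh(V)$-coaction on an object $M$ is obtained by iterating its first component $M\to M\otimes V$. Thus a morphism between comodules is colinear once it commutes with the first components. Formula \eqref{Leibniz} says that the multiplication $E\otimes E\to E$ does so. Hence $\rho$ is an algebra map, and so is $\pi=(\ve\otimes\id)\rho$.

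By \eqref{colinear}, $(\Delta\otimes\id)\rho=(\id\otimes\rho)\Delta$. Applying $\id\otimes\ve\otimes\id$ gives $\rho=(\id\otimes\pi)\Delta$. So $\rho(E)\subseteq E\otimes\B(V)$ if $\pi(E)\subseteq\B(V)$. For $z\in Z=Z(E/D)$ we have $\partial(z)=1\otimes\varphi(z)$, because $\varphi(D)=0$. Therefore $Z\cap\ker\varphi=D_+$ and $\rho(z)=z\otimes1+1\otimes\varphi(z)$. The last assertion follows.
\end{proof}

\begin{lemma}\label{filtration}
Suppose that $R$ is a countable union of finite-dimensional subobjects. Then $R$ has an exhaustive algebra filtration $k=F_0\subseteq F_1\subseteq\cdots$ by finite-dimensional subobjects such that $\Delta(F_n)\subseteq\sum_iF_{n-i}\otimes F_i$.
\end{lemma}

\begin{proof}
If $X\subseteq R_+$ is a nonzero finite-dimensional subobject, then $\bD(X)\subseteq X'\otimes X'$ for a finite-dimensional subobject $X'\subseteq R_+$ of smaller coradical degree. So we can list finite-dimensional subobjects $Y_1,Y_2,\ldots$ with sum $R_+$ such that $\bD(Y_i)\subseteq\sum_{j,l<i}Y_j\otimes Y_l$. Let $F_n$ be the sum of the products $Y_{i_1}\cdots Y_{i_r}$ with $r\geq0$ and $2^{i_1}+\cdots+2^{i_r}\leq n$. It is a finite-dimensional subobject. We have $\Delta(Y_i)\subseteq\sum_jF_{2^i-j}\otimes F_j$, since $2^j+2^l\leq2^i$ for $j,l<i$. The condition on $\Delta$ passes to products because the $F_n$ are subobjects.
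\end{proof}

\section{Nichols series in connected braided Hopf algebras}

We keep the connected Hopf algebra $R$ in $\C$. No grading or finiteness condition is imposed on it.

\begin{definition}\label{def-series}
Let $B\subseteq A$ be coideal subalgebras. A \emph{series} from $B$ to $A$ is a family of pairs of coideal subalgebras $B\subseteq D_\gamma\subsetneq E_\gamma\subseteq A$, indexed by a totally ordered set $\Gamma$, such that
\[
E_\gamma\subseteq D_\delta\ \text{ for }\gamma<\delta,\qquad A\setminus B=\bigcup_{\gamma\in\Gamma}(E_\gamma\setminus D_\gamma).
\]
The \emph{level} of $a\in A\setminus B$ is the unique $\gamma$ with $a\in E_\gamma\setminus D_\gamma$. In a \emph{Nichols series}, each $E_\gamma$ is a Nichols extension of $D_\gamma$; its factor is written $V_\gamma$.

A coideal subalgebra $B$ is \emph{convex} if $E\neq B+E_+^2$ for every coideal subalgebra $E\supsetneq B$ of $R$ that is finitely generated over $B$.
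\end{definition}

Let $\mathbb N^{(\Gamma)}$ be the monoid of finitely supported maps $\Gamma\to\mathbb N$, with basis $(e_\gamma)$. We order it by comparing two maps at the largest index where they differ. Infinite tensor products are direct limits of finite ones, formed by inserting $1$. The goal of this section is the following theorem.

\begin{theorem}\label{braided}
A coideal subalgebra $B$ is convex if and only if there is a Nichols series from $B$ to $R$. This holds if $B=\bigcap_n(B+R_+^n)$. More generally, any two convex coideal subalgebras $B\subseteq A$ are joined by a Nichols series with simple factors. Every such series has the following properties.
\begin{enumerate}
\item There is an algebra filtration of $A$, indexed by $\mathbb N^{(\Gamma)}$, such that $\gr A\cong B\otimes\bigotimes_{\gamma}\B(V_\gamma)$ as algebras in $\C$.
\item Suppose that $R$ is a countable union of finite-dimensional subobjects. Then one can choose a linear complement $Z_\gamma$ of $(D_\gamma)_+$ in each $Z(E_\gamma/D_\gamma)$ so that the following holds. Let $X_{\gamma,n}\subseteq Z_\gamma^n$ be a subspace that $\rho_{\gamma,n}$ maps bijectively onto $1\otimes\B^n(V_\gamma)$. Put $X_\gamma=\bigoplus_nX_{\gamma,n}$ and $X_*=B$. Then, for every total order on $\Gamma\sqcup\{*\}$, multiplication in that order is a bijection
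\[
\bigotimes_{\gamma\in\Gamma\sqcup\{*\}}X_\gamma\longrightarrow A .
\]
Moreover, $D_\gamma$ (resp. $E_\gamma$) is generated by $B$ and the $Z_\delta$ with $\delta<\gamma$ (resp. $\delta\leq\gamma$).
\end{enumerate}
\end{theorem}

We begin with two lemmas that will be used again in Section 3. They concern a family $\LL$ of subalgebras, together with a subobject $\Phi(E)$ for each $E\in\LL$, in either of two settings.
\begin{enumerate}
\item[(I)] $\LL$ consists of the coideal subalgebras of $R$, and $\Phi(E)=E_+^2$.
\item[(II)] $\C$ is the category of vector spaces and $\LL$ consists of the Hopf subalgebras of $R$. The space $\Phi(E)$ is spanned by $E_+^2$ and the elements $f(a_{(1)})a_{(2)}-a_{(1)}f(a_{(2)})$ with $a\in E$ and $f\in E^*$.
\end{enumerate}
In both settings $E_+^2\subseteq\Phi(E)\subseteq E_+$, and $\Phi$ preserves inclusions and directed unions. In setting (II), the linear forms vanishing on $k+\Phi(E)$ are exactly the central $\ve$-derivations.

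For $D\subseteq E$ in $\LL$, call $E$ \emph{perfect over $D$} if $E=D+\Phi(E)$. When $E=D\langle X\rangle$ with $X\subseteq E_+$, we have $E=D+X+E_+^2$. So in that case perfectness means $X\subseteq D+\Phi(E)$. It follows that the members of $\LL$ that are finitely generated and perfect over $D$ form a directed family. Its union is denoted by $\cl(D)$; it lies in $\LL$ and is perfect over $D$. We call $D$ \emph{$\LL$-convex} if $\cl(D)=D$. In setting (I) this is convexity.

\begin{lemma}\label{closure}
For $D\in\LL$, the algebra $\cl(D)$ is the smallest $\LL$-convex member containing $D$. Intersections and directed unions of $\LL$-convex members are $\LL$-convex.
\end{lemma}

\begin{proof}
If $D\subseteq D'$ and $D\langle X\rangle$ is perfect over $D$, then $D'\langle X\rangle$ is perfect over $D'$. So $\cl$ preserves inclusions, which settles the case of intersections.

Let $D=\bigcup_iD_i$ be a directed union, and let $D\langle X\rangle$ be perfect over $D$ with $X$ finitely generated. Then $X\subseteq D_i+\Phi(D_i\langle X\rangle)$ for some $i$. Thus $\cl(D)=\bigcup_i\cl(D_i)$, which settles the case of directed unions.

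Finally, the relation of being finitely generated and perfect is transitive. So $\cl(E)\subseteq\cl(D)$ for each $E$ in the directed family defining $\cl(D)$. The formula just proved gives $\cl(\cl(D))=\cl(D)$.
\end{proof}

Two $\LL$-convex members $D\subsetneq E$ are \emph{adjacent} if no other lies between them.

\begin{lemma}\label{adjacent}\hfill
\begin{enumerate}
\item Any two $\LL$-convex members $B\subseteq A$ are joined by a series of adjacent pairs.
\item Let $D\subsetneq E$ be adjacent, and let $N\in\LL$ satisfy $D\subsetneq N\subseteq E$. Then $\cl(N)=E$ and $N\not\subseteq D+\Phi(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a maximal chain of $\LL$-convex members between $B$ and $A$. By Lemma \ref{closure}, it contains the union and the intersection of each nonempty subchain. For $a\in A\setminus B$, take the union of the terms not containing $a$ and the intersection of the terms containing $a$. These two are adjacent by maximality. The pairs obtained in this way form a series.

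(2) The first assertion follows from Lemma \ref{closure}. For the second, we may shrink $N$ and assume $N=D\langle X\rangle$ with $X$ finitely generated. Suppose that $X\subseteq D+\Phi(E)$. Since $E=\cl(N)$, we have $X\subseteq D+\Phi(G)$ for some $G$ that is finitely generated and perfect over $N$. Then
\[
G=N+\Phi(G)=D+X+N_+^2+\Phi(G)=D+\Phi(G).
\]
So $G\neq D$ is finitely generated and perfect over $D$, which is impossible.
\end{proof}

The following result is the heart of the argument.

\begin{proposition}\label{jump}
Let $D\subsetneq E$ be adjacent convex coideal subalgebras of $R$. Then $E$ is a Nichols extension of $D$ with simple factor.
\end{proposition}

\begin{proof}
We work in setting (I). Let $\varphi:E\to V=E/(D+E_+^2)$ be the projection, and put $\partial=\partial_\varphi$. The coideal subalgebra $\ker\partial$ lies between $D$ and $D+E_+^2$. By Lemma \ref{adjacent} (2), $\ker\partial=D$.

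Let $Z=Z(E/D)$. For $z\in Z$ we have $\partial(z)=1\otimes\varphi(z)$, so $Z\cap\ker\varphi=D_+$. If $Z'$ is a subobject with $D_+\subsetneq Z'\subseteq Z$, then $D\langle Z'\rangle$ is a coideal subalgebra and $\cl(D\langle Z'\rangle)=E$. Hence $E=D+Z'+E_+^2$, that is, $\varphi(Z')=V$. Thus $\varphi$ induces an isomorphism $Z/D_+\cong V$, and $V$ is simple. Put $N=D\langle Z\rangle$. By \eqref{Leibniz}, $\partial(N)\subseteq N\otimes V$.

We claim that $\partial(E)\subseteq E\otimes V$. As $E=\cl(N)$, it suffices to show that $\partial(F)\subseteq E\otimes V$ for each $F=N\langle X\rangle$ that is finitely generated and perfect over $N$. Let $Y$ be the smallest subobject of $R$ with $1\in Y$ and $\partial(X)\subseteq Y\otimes V$. It is finitely generated, because $X$ is. Since $k+X$ is a left coideal, \eqref{colinear} gives
\[
(\Delta\otimes\id)\partial(X)\subseteq R\otimes Y\otimes V .
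\]
So the subobject $Y\cap\Delta^{-1}(R\otimes Y)$ also has the two properties defining $Y$. Therefore $Y$ is a left coideal, and $G=E\langle Y\rangle$ is a coideal subalgebra, finitely generated over $E$.

By \eqref{Leibniz}, we get first $\partial(F)\subseteq G\otimes V$ and then
\[
\partial(F_+^2)\subseteq(GF_++F_+G)\otimes V\subseteq(E+G_+^2)\otimes V .
\]
Since $X\subseteq N+F_+^2$, it follows that $\partial(X)\subseteq(E+G_+^2)\otimes V$. By minimality, $Y\subseteq E+G_+^2$. So $G$ is perfect over $E$. As $E$ is convex in $R$, we conclude that $G=E$. This proves the claim.

Now Lemma \ref{recognize} provides an algebra map $\pi:E\to\Sh(V)$. It kills $D_+$ and agrees with $\varphi$ on $Z$, so $\pi(N)=\B(V)$. From $E_+=N_++E_+^2$ we obtain $E_+=N_++E_+^n$ for all $n$. Hence
\[
\pi(E)\subseteq\bigcap_n\Big(\B(V)+\bigoplus_{m\geq n}V^{\otimes m}\Big)=\B(V),
\]
where the equality holds because $\B(V)$ is graded. Lemma \ref{recognize} finishes the proof.
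\end{proof}

We next combine the filtrations of Lemma \ref{one-step} along a Nichols series from $B$ to $A$. Let $T=B\otimes\bigotimes_\gamma\B(V_\gamma)$, with the factors in increasing order. This algebra is graded by $\mathbb N^{(\Gamma)}$, with components
\[
T_\mu=B\otimes\B^\mu,\qquad \B^\mu=\bigotimes_\gamma\B^{\mu(\gamma)}(V_\gamma).
\]
We define subobjects $G_\mu\subseteq A$ and morphisms $\sigma_\mu:G_\mu\to T_\mu$ by induction on the size of the support of $\mu$. Put $G_0=B$ and $\sigma_0=\id$. If $\mu=\mu'+ne_\gamma$ with $n\geq1$ and $\mu'$ supported strictly below $\gamma$, then $G_{\mu'}\subseteq D_\gamma$, and we put
\begin{equation}\label{symbol}
G_\mu=\{\,a\in E_\gamma^{(n)}\mid\rho_{\gamma,n}(a)\in G_{\mu'}\otimes\B^n(V_\gamma)\,\},\qquad
\sigma_\mu=(\sigma_{\mu'}\otimes\id)\rho_{\gamma,n}.
\end{equation}
These formulas remain true for $n=0$.

\begin{lemma}\label{symbols}
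For $\mu,\nu\in\mathbb N^{(\Gamma)}$, the following hold.
\begin{enumerate}
\item If $\nu<\mu$, then $G_\nu\subseteq G_\mu$ and $\sigma_\mu(G_\nu)=0$.
\item If $a\in G_\mu$ and $b\in G_\nu$, then $ab\in G_{\mu+\nu}$ and $\sigma_{\mu+\nu}(ab)=\sigma_\mu(a)\sigma_\nu(b)$.
\item The map $\sigma_\mu$ is surjective.
\item For each nonzero $a\in A$ there is a unique $v(a)\in\mathbb N^{(\Gamma)}$ with $a\in G_{v(a)}$ and $\sigma_{v(a)}(a)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1)--(3) by induction on the size of the union of the supports, the empty case being trivial. Let $\gamma$ be the largest element of this union. Write $\mu=\mu'+ne_\gamma$ and $\nu=\nu'+me_\gamma$ as in \eqref{symbol}.

In (1), if $m<n$ then $G_\nu\subseteq E_\gamma^{(n-1)}$, on which $\rho_{\gamma,n}$ vanishes. If $m=n$ then $\nu'<\mu'$, and the induction hypothesis applies. For (2), Lemma \ref{one-step} (1) gives $\rho_{\gamma,n+m}(ab)=\rho_{\gamma,n}(a)\rho_{\gamma,m}(b)$. This lies in $G_{\mu'}G_{\nu'}\otimes\B^{n+m}(V_\gamma)$, because $G_{\nu'}$ is a subobject. Now use the induction hypothesis and the naturality of the braiding with respect to $\sigma_{\nu'}$. Part (3) follows from the surjectivity in Lemma \ref{one-step} (1).

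In (4), uniqueness follows from (1), and for $a\in B$ we take $v(a)=0$. For $a$ of level $\gamma$, we show by induction on the coradical degree that $v(a)$ exists and has $\gamma$ as the largest element of its support. Choose $n\geq1$ with $a\in E_\gamma^{(n)}\setminus E_\gamma^{(n-1)}$. Write $\rho_{\gamma,n}(a)=\sum_ia_i\otimes b_i$, with $0\neq a_i\in D_\gamma$ and with the $b_i$ linearly independent. By Lemma \ref{one-step} (3), the $a_i$ have smaller coradical degree than $a$. So the $v(a_i)$ exist and are supported strictly below $\gamma$. By (1) and \eqref{symbol}, $v(a)=\max_iv(a_i)+ne_\gamma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braided}]
By Lemma \ref{adjacent} (1) and Proposition \ref{jump}, any two convex coideal subalgebras $B\subseteq A$ are joined by a Nichols series with simple factors. This applies to $A=R$, which is trivially convex.

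Conversely, take a Nichols series from $B$ to $R$, and let $E=B\langle X\rangle\neq B$ be a coideal subalgebra with $X$ finitely generated. Let $\gamma$ be the largest level among finitely many generators of $X$, ignoring those in $B$. Then $E\subseteq E_\gamma$ and $E\not\subseteq D_\gamma$. By Lemma \ref{one-step} (3), $D_\gamma$ is the largest left coideal in the kernel of an $\ve$-derivation $\varphi_\gamma$ of $E_\gamma$. So $\varphi_\gamma$ kills $B+E_+^2$ but not $E$. Thus $B$ is convex.

If $E=B+E_+^2$, then $E=B+E_+^n\subseteq B+R_+^n$ for all $n$. Hence $B$ is convex whenever $B=\bigcap_n(B+R_+^n)$.

By Lemma \ref{symbols} (1) and (4), the $G_\mu$ exhaust $A$ and $\ker\sigma_\mu=\sum_{\nu<\mu}G_\nu$. Parts (2) and (3) of that lemma then show that the $\sigma_\mu$ give an algebra isomorphism $\gr A\cong T$. This proves (1).

For (2), take the filtration $(F_n)$ of Lemma \ref{filtration}, with $F_n=0$ for $n<0$. Let $d_\gamma\geq1$ be the least integer such that $E_\gamma\cap F_{d_\gamma}\not\subseteq D_\gamma$. For $z\in(E_\gamma)_+\cap F_{d_\gamma}$ we have
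\[
\Delta(z)-1\otimes z\in R\otimes(E_\gamma\cap F_{d_\gamma-1})\subseteq R\otimes D_\gamma .
\]
So $(E_\gamma)_+\cap F_{d_\gamma}$ is a subobject of $Z(E_\gamma/D_\gamma)$ with nonzero image in $V_\gamma$. Since $V_\gamma$ is simple, we can choose $Z_\gamma\subseteq F_{d_\gamma}$.

Let $a\in E_\gamma\cap F_n$. The image of $\Delta(a)$ in $(R/F_{n-d_\gamma})\otimes R$ has its right factors in $E_\gamma\cap F_{d_\gamma-1}$, which $\varphi_\gamma$ kills. Hence $\partial_{\varphi_\gamma}(a)\in F_{n-d_\gamma}\otimes V_\gamma$. Put $|\mu|=\sum_\gamma\mu(\gamma)d_\gamma$. By Lemma \ref{one-step} (3) and \eqref{symbol}, iteration gives
\begin{equation}\label{estimate}
\sigma_\mu(G_\mu\cap F_n)\subseteq(B\cap F_{n-|\mu|})\otimes\B^\mu .
\end{equation}

Fix a total order on $\Gamma\sqcup\{*\}$. For a subobject $B'\subseteq B$, let $P_\mu(B')$ be the tensor product, in that order, of $B'$ and the spaces $X_{\gamma,\mu(\gamma)}$. Since $Z_\gamma\subseteq G_{e_\gamma}$, multiplication maps $P_\mu(B')$ into $G_\mu$. Identify $X_{\gamma,n}$ with $\B^n(V_\gamma)$. By Lemma \ref{symbols} (2), the composite with $\sigma_\mu$ is then the multiplication of the corresponding tensor factors of $T$ in the chosen order. This is a composite of braidings, so it is a bijection
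\begin{equation}\label{reorder}
P_\mu(B')\longrightarrow B'\otimes\B^\mu .
\end{equation}
Taking $B'=B$ and considering the largest $\mu$ that occurs in a relation, we see that $\bigoplus_\mu P_\mu(B)\to A$ is injective.

To prove surjectivity, let $0\neq a\in A\cap F_n$ and $\mu=v(a)$. By \eqref{estimate} and \eqref{reorder}, some $x$ in the image of $P_\mu(B\cap F_{n-|\mu|})$ satisfies $\sigma_\mu(x)=\sigma_\mu(a)$. We have $x\in F_n$, because $Z_\gamma\subseteq F_{d_\gamma}$. So $a-x\in F_n$, and either $a=x$ or $v(a-x)<v(a)$. Elements with distinct values of $v$ are linearly independent and $F_n$ is finite-dimensional. Hence this reduction stops after finitely many steps, and the multiplication map is surjective.

The same argument applies to the initial parts of the series, from $B$ to $D_\gamma$ and from $B$ to $E_\gamma$. This gives the last assertion.
\end{proof}

\section{Applications to connected Hopf algebras}

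From now on $\C$ is the category of vector spaces, $H$ is a connected Hopf algebra, and $K$ is a Hopf subalgebra. A simple object is one-dimensional. Let $E$ be a Nichols extension of $D$ with simple factor, and let $z\in Z(E/D)\setminus D$. Then
\begin{equation}\label{Ore}
[z,D]\subseteq D,\qquad (z^i)_{0\leq i<h}\text{ is a left $D$-basis of }E,\qquad z^p\in D\ \text{ if }h=p .
\end{equation}
The first two statements come from Lemma \ref{one-step}. The third holds because $\rho(z^p)=z^p\otimes1+1\otimes\bar z^p=z^p\otimes1$.

A pair of Hopf subalgebras $D\subset E$ is an \emph{Ore step} if \eqref{Ore} holds for some $z\in E_+$ with $\bD(z)\in D_+\otimes D_+$. In characteristic zero, $E=D[z;\delta]$ is then a Hopf Ore extension of derivation type.

\begin{theorem}\label{ordinary}
For $H$ of arbitrary dimension, condition {\rm(i)} of Theorem \ref{mainA} holds if and only if there is a series of Ore steps from $K$ to $H$. If $H$ has countable dimension, this is also equivalent to condition {\rm(ii)} of Theorem \ref{mainA}. In characteristic zero, any family as in {\rm(ii)} satisfies $\gkdim H=\gkdim K+\#(\Gamma)$.
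\end{theorem}

\begin{proof}
We work in setting (II), where (i) says that $K$ is $\LL$-convex. Assume (i). Take a series of adjacent pairs from $K$ to $H$, as in Lemma \ref{adjacent} (1), and let $D\subsetneq E$ be one of them.

Choose $z\in E_+\setminus D$ of least coradical degree. Then $\bD(z)\in D_+\otimes D_+$, so $D\langle z\rangle$ is a Hopf subalgebra. Lemma \ref{adjacent} (2) gives
\[
E=kz\oplus(D+\Phi(E)).
\]
Let $\varphi$ be the linear form with $\varphi(z)=1$ and kernel $D+\Phi(E)$. It is a central $\ve$-derivation. So the kernel of the derivation $\partial=\partial_\varphi:E\to E$ is both a left and a right coideal, and hence a Hopf subalgebra. It lies between $D$ and $D+\Phi(E)$, so it equals $D$ by Lemma \ref{adjacent} (2).

If $h=p$, then $\partial^p$ is a derivation. The convolution power $\varphi^p=\ve\partial^p$ is thus a central $\ve$-derivation. It kills $D$ and $z$, so it is zero. Therefore, in every characteristic, the map $\pi$ of Lemma \ref{recognize} takes values in $\B(k)$. That lemma shows that $E$ is a Nichols extension of $D$ with factor $k$. Thus our series is a Nichols series consisting of Ore steps.

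Suppose also that $H$ has countable dimension. Apply Theorem \ref{braided} (2) to this series, with $Z_\gamma=kz_\gamma\subseteq F_{d_\gamma}$ as in its proof. We get $D_\gamma=H^{<\gamma}$, $E_\gamma=H^{\leq\gamma}$, and property (3). Property (2) is \eqref{Ore}. Both tensor factors of $\bD(z_\gamma)$ lie in $(E_\gamma)_+\cap F_{d_\gamma-1}\subseteq D_\gamma$, which gives (1). So (ii) holds.

Conversely, (ii) provides Ore steps $H^{<\gamma}\subset H^{\leq\gamma}$. Expand $a\in H\setminus K$ in the left $K$-basis for the given order of $\Gamma$, and let $\gamma$ be the largest index that occurs. Then $a\in H^{\leq\gamma}\setminus H^{<\gamma}$ by (2) and (3). So these steps form a series.

Now take any series of Ore steps from $K$ to $H$. In a step $D\subset E$, the algebra $E$ is $D[t;\delta]$, or its quotient by the ideal generated by an element $t^p-c$ with $c\in D$. So $d/dt$ induces a derivation $\partial$ of $E$ with kernel $D$. Put $\varphi=\ve\partial$. The three derivations $\partial$, $(\id\otimes\varphi)\Delta$ and $(\varphi\otimes\id)\Delta$ vanish on $D$ and send $z$ to $1$. Hence they are equal, and $\varphi$ is central.

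Let $F\supsetneq K$ be a Hopf subalgebra that is finitely generated over $K$. Taking the largest level of a generator, we find a step $D\subset E$ with $F\subseteq E$ and $F\not\subseteq D$. Then $\partial(F)\neq0$, so $\varphi|_F\neq0$. This proves (i).

Finally, assume (ii) in characteristic zero. The ordered monomials in any $r$ of the $z_\gamma$ are linearly independent, so $\gkdim H\geq r$. Thus the formula is clear unless $\Gamma$ and $\gkdim K$ are both finite. In that case $K$ is finitely generated, since a connected Hopf algebra of finite GK dimension has finitely many PBW generators \cite[Corollary 3.4]{LZ}. It remains to use $\gkdim D[z;\delta]=\gkdim D+1$, which holds for every finitely generated algebra $D$ \cite[Proposition 3.5]{KL}.
\end{proof}

\begin{remark}
The basis condition in property (2) must be stated when there is no grading. For example, order the usual basis of the Witt algebra by $e_0>e_1>e_{-1}>e_2>e_{-2}>\cdots$. In its enveloping algebra every $H^{<\gamma}$ is all of $H$, so the commutator condition alone says nothing.
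\end{remark}

The next result completes the proof of Theorem \ref{mainA}. Its hypothesis involves only the augmented algebras.

\begin{proposition}\label{closed}
If $K=\bigcap_n(K+H_+^n)$, then condition {\rm(i)} of Theorem \ref{mainA} holds.
\end{proposition}

\begin{proof}
We may assume $K\neq H$. We first show that the ideal $I=\bigcap_nH_+^n$, which lies in $K$, is zero. Choose $z\in H_+\setminus K$ with $\bD(z)\in K\otimes K$, and suppose that $0\neq a\in I$. Both $a$ and $za$ lie in $K$. Expanding $\Delta(za)$, we find $(z\otimes1)\Delta(a)\in K\otimes H$. So $zJ\subseteq K$, where $J$ is the right coideal generated by $a$. A nonzero right coideal of a connected Hopf algebra contains $1$. Thus $z\in K$, a contradiction.

Let $E\supsetneq K$ be a Hopf subalgebra that is finitely generated over $K$. Then $K+E_+^2\neq E$, since otherwise $E\subseteq K+H_+^n$ for all $n$. Refining the coradical filtration of a finite-dimensional generating subcoalgebra, we obtain Hopf subalgebras
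\[
K=E_0\subseteq\cdots\subseteq E_r=E,\qquad E_j=E_{j-1}\langle c_j\rangle,
\]
with $c_j\in E_+$ and $\bD(c_j)\in E_{j-1}\otimes E_{j-1}$. Let $j\geq1$ be least with $E_j+E_+^2=E$. Then $E=kc_j\oplus(E_{j-1}+E_+^2)$. Let $\varphi$ be the $\ve$-derivation of $E$ that kills $E_{j-1}$ and sends $c_j$ to $1$.

The derivation $\theta=(\id\otimes\varphi)\Delta-(\varphi\otimes\id)\Delta$ of $E$ vanishes on $E_{j-1}$ and on $c_j$, and so on $E_j$. Since $E=E_j+E_+^{n+1}$, we get $\theta(E)\subseteq E_+^n$ for all $n$. Hence $\theta(E)\subseteq I=0$, and $\varphi$ is central.
\end{proof}

\begin{corollary}\label{algebra-graded}
Suppose that the connected Hopf algebra $H$ has an algebra grading $H=\bigoplus_{n\geq0}H_n$ with $H_0=k$, for which $K$ is a graded subalgebra. Then there is a series of Ore steps from $K$ to $H$. If $H$ has countable dimension, there are generators as in Theorem \ref{mainA} {\rm(ii)}.
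\end{corollary}

\begin{proof}
As in \cite{BGZ}, we first move the grading by a winding automorphism. Let $\chi$ be the character with kernel $H_{\geq1}$, and put $\tau=(\chi\otimes\id)\Delta$. This is an algebra automorphism with $\tau(K)=K$ and $\ve\tau=\chi$. Replacing each $H_n$ by $\tau(H_n)$, we may assume $H_{\geq1}=H_+$. Then $\bigcap_n(K+H_+^n)\subseteq\bigcap_n(K+H_{\geq n})=K$. Apply Proposition \ref{closed} and Theorem \ref{ordinary}.
\end{proof}

No compatibility between $\Delta$ and the grading is assumed here, and the generators are not claimed to be homogeneous. Condition (i) also has good permanence properties.

\begin{corollary}\hfill
\begin{enumerate}
\item For any $K$, there is a smallest Hopf subalgebra containing $K$ from which a series of Ore steps leads to $H$.
\item If there is a series of Ore steps from $K$ to $H$, then there is one from $K\cap H'$ to $H'$ for every Hopf subalgebra $H'$.
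\item Every Hopf subalgebra of a connected graded Hopf algebra, graded or not, is reached from $k$ by a series of Ore steps.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in setting (II) and use Theorem \ref{ordinary}. By Lemma \ref{closure}, the subalgebra in (1) is $\cl(K)$. For (2), a Hopf subalgebra of $H'$ that is finitely generated and perfect over $K\cap H'$ lies in $\cl(K\cap H')\subseteq\cl(K)=K$. So it equals $K\cap H'$. Part (3) follows from (2) and Corollary \ref{algebra-graded}.
\end{proof}

Part (3) extends \cite[Corollary 5.8]{YZ} to arbitrary GK dimension. We end with two examples in characteristic zero. The first shows that the criteria in Theorems \ref{mainA} and \ref{mainB} are different. The second shows that the basis statements need a restriction on the dimension.

\begin{example}
Let $H$ be Zhuang's connected Hopf algebra \cite{Zhu} of GK dimension three with generators $x,y,z$, where $x$ and $y$ are primitive and
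\[
[x,y]=y,\qquad[x,z]=z,\qquad[z,y]=\tfrac12y^2,\qquad\bD(z)=x\otimes y .
\]
The chain $k\subset k[y]\subset k[y]\langle z\rangle\subset H$ consists of left coideal subalgebras, each a differential polynomial ring over the previous one. Applying Lemma \ref{recognize} to differentiation in the new variable shows that it is a Nichols series. Up to a scalar, the only nonzero $\ve$-derivation of $H$ is given by $\varphi(x)=1$ and $\varphi(y)=\varphi(z)=0$. It is not central, since $(\varphi\otimes\id)\Delta(z)=y$ while $(\id\otimes\varphi)\Delta(z)=0$. So there is no series of Ore steps from $k$ to $H$.
\end{example}

\begin{example}\label{uncountable}
Let $k$ be uncountable, and let $O=k[t]_{(t)}$, regarded as an abelian Lie algebra. Form $\mathfrak g=O\rtimes kx$ with $[x,f]=tf$. Put $H=U(\mathfrak g)$ and $K=k[x]$. Each $U(\mathfrak g/t^nO)$ is a connected graded Hopf algebra in which the image of $K$ is graded. An element of $H\setminus K$ stays outside that image for large $n$. So $K$ is closed, and condition (i) holds.

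The Hopf subalgebras containing $K$ are the $U(M\rtimes kx)$, where $M$ is a $k[t]$-submodule of $O$. Suppose that such a subalgebra is a term of a series of Ore steps from $K$ to $H$. It then satisfies (i), by Theorem \ref{ordinary}. Let $f\in O$ and $g\in k[t]$ satisfy $(1-tg)f\in M$. Then $M'=M+k[t]f$ satisfies $M'=M+tM'$. So $U(M'\rtimes kx)$ is finitely generated and perfect over $U(M\rtimes kx)$, which forces $f\in M$.

Hence $M$ is an ideal of $O$, and so it is $0$ or some $t^nO$. Every series of Ore steps from $K$ to $H$ is therefore countable. But $H$ has uncountable dimension, because the elements $(1-\lambda t)^{-1}$, $\lambda\in k$, are linearly independent. Thus no family as in Theorem \ref{mainA} (ii) exists.
\end{example}

\end{document}
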